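# A short proof of the sharp threshold and universality for Ising perceptrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakajima and Sun proved that Ising perceptron models with subgaussian disorder have a self-averaging free energy and a sharp threshold sequence, and that both are universal. Their main estimate says that a random slab is unlikely to retain less than a fraction $e^{-w}$ of an exponentially large subset of $\{-1,1\}^N$, for $w$ up to order $N^{1/3}$. We give a short elementary proof that works for all $w$ up to $N$. It uses the Sauer–Shelah lemma, the chain rule for entropy, and the intermediate value principle along a path. We then derive the three consequences.

## 1. Introduction

Write $\Sigma_n=\{-1,1\}^n$. For $\nu\ge1$, call a random vector $\xi$ **$\nu$-subgaussian** if its coordinates are independent, have mean $0$ and variance $1$, and satisfy $\mathbb E e^{\lambda\xi_i}\le e^{\nu\lambda^2/2}$ for all real $\lambda$. For such a vector in $\mathbb R^N$, put
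$$X_\sigma=\langle\xi,\sigma\rangle/\sqrt N,\qquad \sigma\in\Sigma_N .$$

**Theorem 1 (adding one constraint).** *Fix $\nu\ge 1$, $\delta>0$ and $a<b$. There is $C=C(\nu,\delta,a,b)$ such that, for every $\nu$-subgaussian $\xi\in\mathbb R^N$ and every $S\subseteq\Sigma_N$ with $|S|\ge e^{\delta N}$,*
$$\mathbb P\Big(\big|\{\sigma\in S: X_\sigma\in[a,b]\}\big|\le e^{-w}|S|\Big)\le e^{-w/C}\qquad\text{for all } C\le w\le N .$$

To define the perceptron, let $U:\mathbb R\to\{0,1\}$ be measurable. Let $\xi,\xi^1,\xi^2,\dots$ be independent $\nu$-subgaussian vectors in $\mathbb R^N$ whose entries all have one fixed law. The number of solutions and, for $\delta>0$, the truncated free energy are
$$Z_M=\sum_{\sigma\in\Sigma_N}\prod_{k\le M}U\Big(\frac{\langle\xi^k,\sigma\rangle}{\sqrt N}\Big),\qquad F_M=\ell(Z_M),\qquad \ell(z)=\max\{\log z-\delta N,\,0\}.$$
Let $m_N$ be the smallest median of the capacity $\sup\{M:Z_M>0\}$. For the threshold we need the usual first moment condition:

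**(H)** There is $\beta>0$ such that $\mathbb E\,U(X_\sigma)\le e^{-\beta}$ for all large $N$ and all $\sigma\in\Sigma_N$.

**Theorem 2.** *Suppose that $U=1$ on an interval $[a,b]$ with $a<b$.*

*(a) Self-averaging. For each $\delta>0$ there is $C$ with $\operatorname{Var}F_M\le CM$ for all $M$ and $N$. Hence $(F_M-\mathbb EF_M)/N\to0$ in probability when $M=O(N)$.*

*(b) Sharp threshold. Assume (H). Then $m_N\asymp N$. For each $\varepsilon>0$ there is $\delta>0$ such that, with probability tending to $1$,*
$$Z_M>e^{\delta N}\ \text{ for all } M\le m_N-\varepsilon N,\qquad Z_M=0\ \text{ for all } M\ge m_N+\varepsilon N .$$

*(c) Universality. Assume that $U$ is continuous almost everywhere and is not almost everywhere $1$. Let primes denote the model with standard Gaussian entries. Then (H) holds in both models, and $m_N-m'_N=o(N)$. For each $\delta>0$ and $M=O(N)$ we have $\mathbb EF_M-\mathbb EF'_M=o(N)$. For fixed $\varepsilon>0$ and $M\le m_N-\varepsilon N$, we have $(\log Z_M-\log Z'_M)/N\to0$ in probability.*

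### Previous results

The estimate in Theorem 1 was known in the following ranges. Theorem numbers refer to the arXiv version of Nakajima and Sun [NS].

| Constraint | Disorder | Range | Source |
|---|---|---|---|
| half-space | Gaussian or $\pm1$ | $w\le N/C$ | Talagrand [T1, T2]; see [NS, Thm. 1.2] |
| half-space | subgaussian | $w\le N^{1/2}/C$ | [NS, Thm. 1.3] |
| slab | Gaussian | $w\le N^{1/2}/C$ | [NS, Thm. 1.4] |
| slab | subgaussian | $w\le N^{1/3}/C$ | [NS, Thm. 1.5] |

Self-averaging, the sharp threshold and universality in this generality are Theorems 1.7, 1.9 and 1.11 of [NS]. Earlier, Xu [X] proved a sharp threshold for half-spaces with $\pm1$ disorder, using Hatami's pseudo-junta theorem. Bolthausen, Nakajima, Sun and Xu [BNSX] proved a weaker one-constraint estimate for general activations and Gaussian disorder, and used it at small densities.

Altschuler [A] gave a short proof that the *margin* concentrates for Gaussian disorder; see also [MSS]. That is a different statement from concentration of the capacity. To my knowledge, the proof in [NS] has remained the simplest for the theorems above. It is still the one relied on in recent work on the Krauth–Mézard capacity [Shm].

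### What is new

The main contribution is the proof of Theorem 1, which takes up Section 2. A half-space contains a slab, so this one argument covers all four rows of the table.

The proof in [NS] first extracts configurations that are pairwise separated on many blocks. It then proves a half-space estimate from Sudakov minoration, Gaussian concentration and a multivariate central limit theorem. Finally it steers partial sums into the slab block by block, using stopping times. None of these steps is needed here. We find a connected set of configurations with points on both sides of the slab, and walk from one side to the other.

The range $w\le N$ is also new, and its order is optimal. For $\pm1$ disorder, the slab misses $S=\{\sigma:\sum_i\sigma_i>b\sqrt N\}$ entirely when $\xi=(1,\dots,1)$, an event of probability $2^{-N}$.

Section 3 deduces Theorem 2. It follows the plan of [NS], but needs no positive-temperature model, polynomial approximation or stopping-time estimate. Section 4 matches our statements with the remaining formulations in [NS].

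## 2. Proof of Theorem 1

We use two standard facts. The first is the Chernoff bound: for a $\nu$-subgaussian vector $\xi$,
$$\mathbb P(\langle\xi,u\rangle\ge x)\le e^{-x^2/(2\nu)}\qquad(\|u\|_2\le1,\ x\ge0).\tag{1}$$

For the second, say that $T\subseteq\Sigma_n$ *shatters* a set $J$ of coordinates if every sign pattern on $J$ is the restriction of a point of $T$. The Sauer–Shelah lemma [Sa, She] states that if $T$ shatters no set of size greater than $d$, then $|T|\le\sum_{i\le d}\binom ni$. For $\gamma\le1/2$ we have $\sum_{i\le\gamma n}\binom ni\le e^{h(\gamma)n}$, where $h$ is the binary entropy function. Choose $\gamma(\delta)\in(0,1/2]$ with $h(\gamma(\delta))<\delta$. Then
$$\text{every }T\subseteq\Sigma_n\text{ with }|T|\ge e^{\delta n}\text{ shatters a set of at least }\gamma(\delta)n\text{ coordinates.}\tag{2}$$

In the next three lemmas, $v$ is a $\nu$-subgaussian vector in $\mathbb R^L$, and
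$$\theta=\frac{\gamma(1/10)}{8\nu}\le\frac1{16}.$$

**Lemma 3 (large sets reach far).** *If $\Gamma\subseteq\Sigma_L$ and $|\Gamma|\ge e^{L/10}$, then*
$$\mathbb P\Big(\max_{s\in\Gamma}\langle v,s\rangle\le\theta L\Big)\le e^{-\theta^2L/(2\nu)} .$$

*Proof.* Integrating (1) gives $\mathbb Ev_j^4\le16\nu^2$. Hölder's inequality gives $1\le(\mathbb E|v_j|)^2\,\mathbb Ev_j^4$, so $\mathbb E|v_j|\ge1/(4\nu)$. Thus, for $\lambda\ge0$,
$$\mathbb Ee^{-\lambda|v_j|}\le1-\lambda\,\mathbb E|v_j|+\lambda^2/2\le e^{-\lambda/(4\nu)+\nu\lambda^2/2}.$$

By (2), $\Gamma$ shatters a set $J$ with $|J|\ge8\nu\theta L$. Looking only at $(v_j)_{j\in J}$, choose $s\in\Gamma$ with $s_jv_j=|v_j|$ for all $j\in J$. The coordinates of $v$ outside $J$ are independent of this choice. Integrating them out first gives
$$\mathbb Ee^{-\lambda\langle v,s\rangle}\le e^{(L-|J|)\nu\lambda^2/2}\prod_{j\in J}\mathbb Ee^{-\lambda|v_j|}\le e^{-2\theta\lambda L+\nu\lambda^2L/2}.$$
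Apply Markov's inequality with $\lambda=\theta/\nu$. ∎

**Lemma 4 (dense sets have a large component).** *Let $A\subseteq\Sigma_L$ with $|A|\ge p2^L>0$. Let $B_1,\dots,B_r$ be disjoint blocks of $q$ coordinates each. Join two points of $A$ if they differ only within a single block. Then this graph has a connected component with at least $(p2^q)^r$ points.*

*Proof.* Let $s$ be uniform on $A$, and let $\Gamma$ be its component. Write $H$ for Shannon entropy. For each $j$,
$$H(s_{B_j}\mid s_{B_j^c})=H(s)-H(s_{B_j^c})\ge\log(p2^L)-\log2^{L-q}=\log(p2^q).$$
The restriction $s_{B_j^c}$ determines $\Gamma$, because any two points of $A$ with this restriction are adjacent. It also determines $s_{B_1},\dots,s_{B_{j-1}}$. By the chain rule,
$$\mathbb E\log|\Gamma|=H(s\mid\Gamma)\ge\sum_{j\le r}H(s_{B_j}\mid\Gamma,s_{B_1},\dots,s_{B_{j-1}})\ge\sum_{j\le r}H(s_{B_j}\mid s_{B_j^c})\ge r\log(p2^q).$$
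So some component has the stated size. ∎

**Lemma 5 (hitting a target that depends on the point).** *Let $L$ be sufficiently large in terms of $\nu$. Let $y:\Sigma_L\to\mathbb R$ be any deterministic function with $|y(s)|\le\theta L$ for at least half of all $s$. Then, with probability at least $1-e^{-\theta^2L/(4\nu)}$, some $s\in\Sigma_L$ satisfies*
$$|\langle v,s\rangle-y(s)|\le L^{1/3}.$$

*Proof.* Split $[-\theta L,\theta L]$ into at most $L/2$ intervals of length at most $1$. By pigeonhole, there are $t\in[-\theta L,\theta L]$ and $A\subseteq\Sigma_L$ such that
$$|A|\ge2^L/L\qquad\text{and}\qquad|y(s)-t|\le1\ \text{ for all }s\in A .$$

Put $q=\lceil2\log_2L\rceil$ and $r=\lfloor L/(2q)\rfloor$. Fix $2r$ disjoint blocks of $q$ coordinates. For each family $G$ of $r$ of these blocks, Lemma 4 gives a deterministic set $\Gamma_G\subseteq A$ that is connected by moves within single blocks of $G$, with
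$$|\Gamma_G|\ge(2^q/L)^r\ge L^r=2^{(1/4-o(1))L}\ge e^{L/10}.$$

Consider the event that both of the following hold:

1. $\|v\|_1\le2\nu L$.
2. Every $\Gamma_G$ contains a point with $\langle v,s\rangle<-\theta L$ and a point with $\langle v,s\rangle>\theta L$.

Since $\|v\|_1=\max_{s\in\Sigma_L}\langle v,s\rangle$, the bound (1) shows that the first fails with probability at most $2^Le^{-2\nu L}\le e^{-L}$. By Lemma 3 for $v$ and $-v$, the second fails with probability at most $2\cdot4^re^{-\theta^2L/(2\nu)}$. As $r=o(L)$, the sum is at most $e^{-\theta^2L/(4\nu)}$ for large $L$.

On this event, let $G$ consist of the $r$ blocks $B$ with the smallest values of $\|v_B\|_1$. Each of them has $\|v_B\|_1\le2\nu L/r$. So one move in $\Gamma_G$ changes $\langle v,s\rangle$ by at most $4\nu L/r$.

Walk in $\Gamma_G$ from a point where $\langle v,s\rangle<t$ to a point where $\langle v,s\rangle>t$. The first point of the walk with $\langle v,s\rangle\ge t$ satisfies
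$$|\langle v,s\rangle-y(s)|\le 4\nu L/r+1=O(\nu\log L),$$
which is at most $L^{1/3}$ for large $L$. ∎

**Proof of Theorem 1.** Put
$$\gamma=\gamma(\delta/2),\qquad L=\lfloor\gamma w\rfloor,\qquad K=\lfloor\gamma N/L\rfloor,\qquad\rho=\sqrt{K/N}.$$
Since $C\le w\le N$, taking $C$ large makes $L$ and $N$ as large as we need. Also $K\ge1$ and $\gamma/(2L)\le\rho^2\le1/L$.

*Step 1: configurations that rarely survive on the bad event.* Let $\mathcal E$ be the event in the theorem. By its definition,
$$\sum_{\sigma\in S}\mathbb P\big(\mathcal E\cap\{X_\sigma\in[a,b]\}\big)\le e^{-w}|S|.$$
Hence there is a deterministic set $T\subseteq S$ with $|T|\ge|S|/2\ge e^{\delta N/2}$ such that
$$\mathbb P\big(\mathcal E\cap\{X_\sigma\in[a,b]\}\big)\le2e^{-w}\qquad\text{for all }\sigma\in T.\tag{3}$$

*Step 2: choose $2^L$ of them.* By (2), $T$ shatters a set containing disjoint sets $I_1,\dots,I_L$ of $K$ coordinates each. For every $s\in\Sigma_L$, choose $\sigma^s\in T$ that is constantly equal to $s_j$ on $I_j$, for each $j$. Then
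$$X_{\sigma^s}=\rho\langle v,s\rangle+W_s,\qquad v_j=\frac1{\sqrt K}\sum_{i\in I_j}\xi_i,\qquad W_s=\frac1{\sqrt N}\sum_{i\notin I_1\cup\dots\cup I_L}\xi_i\sigma_i^s .$$
The vector $v$ is $\nu$-subgaussian and is independent of the family $(W_s)$.

*Step 3: with high probability, one of them survives.* Let $x_0=(a+b)/2$ and $y(s)=(x_0-W_s)/\rho$. If $|y(s)|>\theta L$, then
$$|W_s|>\theta\sqrt{\gamma L/2}-|x_0|\ge\tfrac12\theta\sqrt{\gamma L}.$$
By (1), this has probability at most $2e^{-\theta^2\gamma L/(8\nu)}$ for each $s$. By Markov's inequality, $y$ therefore satisfies the hypothesis of Lemma 5 except with probability $4e^{-\theta^2\gamma L/(8\nu)}$.

Condition on such a $y$ and apply Lemma 5. Except with probability $e^{-\theta^2L/(4\nu)}$, some $s$ has
$$|X_{\sigma^s}-x_0|=\rho\,|\langle v,s\rangle-y(s)|\le L^{-1/6}\le(b-a)/2,$$
that is, $X_{\sigma^s}\in[a,b]$.

Combining this with (3), summed over the $2^L$ points $\sigma^s$, gives
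$$\mathbb P(\mathcal E)\le4e^{-\theta^2\gamma L/(8\nu)}+e^{-\theta^2L/(4\nu)}+2^{L+1}e^{-w}.$$
Since $\gamma w/2\le L\le w/2$, the right side is at most $7e^{-cw}$ for some $c=c(\nu,\delta)>0$. This is at most $e^{-w/C}$ for $w\ge C$, once $C$ is large. ∎

## 3. Proof of Theorem 2

For a deterministic set $S\subseteq\Sigma_N$, let
$$D(S)=\ell(|S|)-\ell\big(|\{\sigma\in S:U(X_\sigma)=1\}|\big)$$
be the loss of free energy caused by one new constraint. We always have $0\le D(S)<N$, and $D(S)=0$ if $|S|\le e^{\delta N}$. Otherwise
$$D(S)=\min\{-\log R,\ \ell(|S|)\},\qquad R=\frac1{|S|}\sum_{\sigma\in S}U(X_\sigma).$$
So Theorem 1 gives $\mathbb P(D(S)\ge w)\le e^{-w/C}$ for all $w\ge C$. Hence there is $C_1=C_1(\nu,\delta,a,b)$ such that
$$\mathbb ED(S)\le C_1\quad\text{and}\quad\mathbb ED(S)^2\le C_1\qquad\text{for all }N\text{ and }S.\tag{4}$$

### (a) Self-averaging

The Efron–Stein inequality [BLM, Thm. 3.1] states that a square-integrable function $F$ of independent variables satisfies $\operatorname{Var}F\le\sum_k\mathbb E(F^{(k)}-F)^2$. Here $F^{(k)}$ may be any square-integrable function that does not depend on the $k$th variable.

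Take $F=F_M$, and let $F^{(k)}$ be the truncated free energy with the $k$th constraint deleted. Conditionally on the other constraints, $F^{(k)}-F$ has the law of $D(S)$, where $S$ is their solution set. By (4), $\operatorname{Var}F_M\le C_1M$. ∎

### (b) Sharp threshold

By (H), $\mathbb P(Z_M>0)\le2^Ne^{-\beta M}$, so $m_N=O(N)$. By the definition of a median,
$$\mathbb P(Z_{m_N}>0)\ge\tfrac12,\qquad\mathbb P(Z_{m_N+1}=0)\ge\tfrac12.\tag{5}$$
Taking $\delta=1/2$, we get from (4) and (5) that
$$\tfrac12\big(\log2-\tfrac12\big)N\le\mathbb E(F_0-F_{m_N+1})\le C_1(m_N+1).$$
Thus $m_N\asymp N$.

Now fix $\varepsilon>0$, and put $d=\lceil\varepsilon N/2\rceil$ and $\delta=\beta\varepsilon/6$. We may assume that $\varepsilon$ is small enough that $d\le m_N$ for large $N$. A given solution survives $d$ further constraints with probability at most $e^{-\beta d}\le e^{-3\delta N}$. Therefore
$$\mathbb P(Z_{M+d}>0)\le\mathbb P(Z_M>e^{2\delta N})+e^{-\delta N}\le\frac{\mathbb EF_M}{\delta N}+e^{-\delta N}.\tag{6}$$
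Also, $F_M=0$ whenever $Z_M\le e^{\delta N}$. So for $M=O(N)$, part (a) gives
$$\mathbb P(Z_M\le e^{\delta N})\,(\mathbb EF_M)^2\le\operatorname{Var}F_M=o(N^2).\tag{7}$$

Take $M=m_N+1$. Then (5) and (7) give $\mathbb EF_M=o(N)$, and (6) gives $\mathbb P(Z_{m_N+1+d}>0)\to0$.

Take $M=m_N-d$. Then (5) and (6) give
$$\mathbb EF_{m_N-d}\ge\delta N/3\quad\text{for large }N,\tag{8}$$
and (7) gives $\mathbb P(Z_{m_N-d}\le e^{\delta N})\to0$. Since $Z_M$ is nonincreasing in $M$, this proves (b). ∎

### (c) Universality

*Step 1: finitely many configurations.* Fix $n$. Let $\Delta_{N,n}$ be the maximum, over $\sigma^1,\dots,\sigma^n\in\Sigma_N$, of the total variation distance between the laws of $(U(X_{\sigma^i}))_{i\le n}$ and $(U(X'_{\sigma^i}))_{i\le n}$. We claim that $\Delta_{N,n}\to0$ as $N\to\infty$.

Suppose not. Choose configurations along a subsequence of $N$ for which the distance stays bounded away from $0$ and the matrices $(\langle\sigma^i,\sigma^j\rangle/N)_{i,j\le n}$ converge. By the Lindeberg central limit theorem, $(X_{\sigma^i})_{i\le n}$ and $(X'_{\sigma^i})_{i\le n}$ converge in law to the same, possibly degenerate, Gaussian vector.

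Each coordinate of the limit is standard normal, so it is almost surely a continuity point of $U$. The two laws on the finite set $\{0,1\}^n$ therefore have the same limit, a contradiction.

The case $n=1$ shows that (H) holds in both models, because $\mathbb EU(X'_\sigma)$ is a constant less than $1$.

*Step 2: one constraint.* We claim that
$$\eta_N:=\max_{S\subseteq\Sigma_N}|\mathbb ED(S)-\mathbb ED'(S)|\longrightarrow0 .$$
We may assume $|S|>e^{\delta N}$. Fix $w>0$ and let $\varphi(x)=\min\{-\log x,\ \ell(|S|),\ w\}$. On $[0,1]$ this function is $e^w$-Lipschitz and takes values in $[0,w]$. Since $\varphi(R)=\min\{D(S),w\}$, the bound (4) gives
$$\mathbb E|D(S)-\varphi(R)|\le \mathbb ED(S)^2/w\le C_1/w .$$

Sample $\sigma^1,\dots,\sigma^n$ uniformly from $S$, independently of each other and of the disorder. Let $R_n=\frac1n\sum_iU(X_{\sigma^i})$. Given $\xi$, this has mean $R$ and variance at most $1/n$, so
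$$\mathbb E|\varphi(R)-\varphi(R_n)|\le e^w/\sqrt n .$$
Both bounds also hold in the Gaussian model. Conditioning on the sample gives $|\mathbb E\varphi(R_n)-\mathbb E\varphi(R_n')|\le w\Delta_{N,n}$. Altogether,
$$\eta_N\le\frac{2C_1}w+\frac{2e^w}{\sqrt n}+w\Delta_{N,n}.$$
Let $N\to\infty$, then $n\to\infty$, then $w\to\infty$. This proves the claim.

*Step 3: all constraints.* Replace $\xi^1,\dots,\xi^M$ by Gaussian vectors one at a time. Conditioning on the other $M-1$ constraints shows that each replacement changes the expected truncated free energy by at most $\eta_N$. So, for $M=O(N)$,
$$|\mathbb EF_M-\mathbb EF'_M|\le M\eta_N=o(N).\tag{9}$$

Take $\varepsilon,d,\delta$ as in the proof of (b). By (8) and (9), $\mathbb EF'_{m_N-d}\ge\delta N/4$ for large $N$. Then (7) for the Gaussian model gives $\mathbb P(Z'_{m_N-d}>e^{\delta N})\to1$. In particular, $m'_N\ge m_N-d$ for large $N$. Exchanging the two models and letting $\varepsilon\to0$ gives $m_N-m'_N=o(N)$.

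Finally, let $M\le m_N-\varepsilon N$. With probability tending to $1$, both $Z_M$ and $Z'_M$ exceed $e^{\delta N}$, and then $\log Z_M-\log Z'_M=F_M-F'_M$. This is $o(N)$ in probability, by (a) and (9). ∎

## 4. Remarks

**Correspondence with [NS].** Their $\log_{N\delta}Z$ is our $F_M+\delta N$, and (H) is their Assumption 1.8. Their Theorem 1.7 is printed without the normalising factor $1/N$. The normalised statement is the one proved there, and it is the one in Theorem 2(a). A piecewise continuous $\{0,1\}$-valued $U$ that is not almost everywhere constant satisfies all the hypotheses of Theorem 2. This gives their Theorem 1.11.

**Abstract factors.** Theorems 1.7 and 1.9 of [NS] are phrased for general random factors $\Theta_k:\Sigma_N\to[0,1]$, taken to be $\{0,1\}$-valued for the threshold. A one-constraint estimate is assumed: the tail of the loss is at most $f_\delta(w)$ on $[C_\delta,w_{\max}]$, and $wf_\delta(w)$ has bounded integral over that range.

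Their proofs also use that the factors are independent, that the estimate holds for each factor given the others, and that $Nf_\delta(w_{\max})\to0$. Under these hypotheses the loss $D\le N$ satisfies
$$\mathbb ED\le O(1)+Nf_\delta(w_{\max})=O(1),\qquad\mathbb ED^2\le O(1)+N^2f_\delta(w_{\max})=o(N).$$
The proof of (a) then gives $\operatorname{Var}F_M=o(N^2)$ for $M=O(N)$, and the proof of (b) applies unchanged. So the abstract versions follow as well.

**Condition (H).** For Gaussian disorder, (H) holds whenever $U$ is not almost everywhere $1$. For any subgaussian law it holds whenever $U$ vanishes on an interval, by the central limit theorem. For a $[0,1]$-valued activation, the threshold follows by applying Theorem 2(b) to $\mathbf 1\{U>0\}$, as in [NS, Cor. 1.10].

That corollary is stated with "not almost everywhere one" in place of (H). For merely measurable $U$ and discrete disorder, this is not enough. If $U$ is the indicator of the union of $[0,1]$ and the algebraic numbers, then $\pm1$ disorder gives $Z_M=2^N$ for every $M$. This is why we keep (H) as a hypothesis.

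**Sources of ideas.** Testing a large set on a small subfamily and averaging goes back to Talagrand [T1], and the truncated logarithm is also his [T2]. The use of about $w$ blocks, the passage from concentration to a threshold, and the replacement of constraints one at a time (Lindeberg's method) appear in [NS]. Bounding a supremum from below by shattering is standard in empirical process theory; see [MV] for background. Lemma 4 adapts the entropy proof of the edge-isoperimetric inequality for the cube [BLM, Ch. 4].
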